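\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\parag}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{A Polynomial Saving for Progression-Free Sets\\ in $C_8^n$ and Other Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $r_3(G)$ for the maximum size of a subset of a finite abelian group $G$ with no non-trivial three-term progression. Petrov and Pohoata proved that $r_3(C_8^n)\leqslant(7.09)^n$. We show that $r_3(C_8^n)\ll\lambda^n/n^{3/4}$ for an explicit constant $\lambda\approx6.9872$. This is a special case of a bound for all finite abelian groups, in which the ranks $\rk_4(G),\rk_8(G),\rk_{16}(G),\ldots$ contribute separate exponential factors. For example,
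$r_3(G)\leqslant(0.9173)^{\rk_4(G)}(0.9523)^{\rk_8(G)}(0.9656)^{\rk_{16}(G)}|G|$.
The power of $n$ is obtained with the help of an LYM-type inequality for the standard monomials of a set of squares.
\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group, written multiplicatively. Call $A\subset G$ \emph{progression-free} if there are no pairwise distinct $a,b,c\in A$ with $ac=b^2$, and let $r_3(G)$ be the maximum size of such a set.

For the cyclic group $C_n$, Roth \cite{Roth} proved that $r_3(C_n)=o(n)$. After the work of Kelley and Meka \cite{KM} and its refinements, most recently by Raghavan \cite{Raghavan}, the upper bound has the shape $n\exp(-(\log n)^c)$. The construction of Behrend \cite{Behrend} rules out a saving of a power of $n$.

High powers of a fixed group behave differently. Put
$$\kappa_q:=\min_{x>0}x^{(1-q)/3}(1+x+\dots+x^{q-1}).$$
Croot, Lev and Pach \cite{CLP} showed that $r_3(C_4^n)\leqslant\kappa_4^n$, where $\kappa_4\approx3.611$. Ellenberg and Gijswijt \cite{EG} then obtained $r_3(C_q^n)\leqslant\kappa_q^n$ for odd primes $q$, and this was extended to odd prime powers (see \cite{BCC,Petrov}). Jiang \cite{Jiang} improved the Ellenberg--Gijswijt bound by a factor of order $\sqrt n$.

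For $G\cong\prod_iC_{q_i}$ with $q_1\mid q_2\mid\cdots$, let $\rk_q(G)$ be the number of $i$ with $q\mid q_i$. The theorem of Croot, Lev and Pach gives
\begin{equation}\label{clp}
r_3(G)\leqslant(\kappa_4/4)^{\rk_4(G)}|G|\approx(0.903)^{\rk_4(G)}|G|,
\end{equation}
and so a base of about $7.22$ for $C_8^n$. Petrov and Pohoata \cite{PP} lowered this base to $7.09$ by working in the group ring of the subgroup of squares, and deduced that
\begin{equation}\label{pp}
r_3(G)\leqslant(7.09/8)^{\rk_8(G)}|G|\approx(0.886)^{\rk_8(G)}|G|.
\end{equation}
To our knowledge these are the best published bounds of their kind. Our first result lowers the base for $C_8^n$ and saves a power of $n$ on top of the new base.

\begin{theorem}\label{main}
Let $\lambda$ be the minimum, over $0<\mu,t<1$, of
$$\Lambda(\mu,t):=2^{1-\mu}\,t^{-3/2}(1+t^2)\bigl(1+t^{\frac1{1-\mu}}\bigr)^{1-\mu}\bigl(1+t^{\frac1{2\mu}}\bigr)^{\mu}\bigl(1+t^{\frac1\mu}\bigr)^{\mu}.$$
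Then $\lambda<6.988$, and every progression-free set $A\subset C_8^n$ satisfies
$$|A|\leqslant\lambda^n\qquad\text{and}\qquad|A|\ll\frac{\lambda^n}{n^{3/4}},$$
with an absolute implied constant.
\end{theorem}

Numerically $\lambda\approx6.9872$, which is below $\kappa_8\approx7.002$. Theorem \ref{main} comes from a statement about arbitrary finite abelian groups. For $0<\mu,t<1$ define
\begin{align*}
\rho_2&:=2^{-1-\mu}\,t^{-1}(1+t^2)\bigl(1+t^{\frac1\mu}\bigr)^\mu,\\
\rho_j&:=\tfrac12\,t^{-w}\bigl(1+t^{\frac{2w}{1-\mu}}\bigr)^{1-\mu}\bigl(1+t^{\frac w\mu}\bigr)^\mu,\qquad w=2^{2-j},\quad j\geqslant3,
\end{align*}
so that $\Lambda=8\rho_2\rho_3$.

\begin{theorem}\label{general}
Let $0<\mu,t<1$, and let $G$ be a finite abelian group with $\rk_4(G)\geqslant1$. Then
$$r_3(G)\leqslant\min\left\{1,\ \frac{C}{\rk_4(G)^{\mu}\,(1+\rk_8(G))^{(1-\mu)/2}}\right\}\cdot|G|\prod_{j\geqslant2}\rho_j^{\,\rk_{2^j}(G)},$$
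where $C$ depends only on $\mu$, $t$ and the largest power of $2$ dividing the exponent of $G$.
\end{theorem}

In particular, for each fixed $k\geqslant3$ the bound for $C_{2^k}^n$ carries a factor $n^{-(1+\mu)/2}$. One choice of the parameters gives the following.

\begin{corollary}\label{cor}
Every finite abelian group $G$ satisfies
$$r_3(G)\leqslant(0.9173)^{\rk_4(G)}(0.9523)^{\rk_8(G)}(0.9656)^{\rk_{16}(G)}|G|.$$
\end{corollary}

This is stronger than \eqref{pp} whenever $\rk_4(G)\geqslant1$, and stronger than \eqref{clp} once also $\rk_8(G)\geqslant\rk_4(G)/3$. For instance, it gives $r_3(C_{16}^n)\leqslant(13.5)^n$, where \eqref{pp} gives $(14.18)^n$.

We work in the group ring framework of \cite{Petrov,PP}, and our starting point is the bilinear form in Lemma 5.4 of \cite{PP}. We add two ingredients. First, we restrict this form separately to each fibre of the squaring map. This lowers the base, and it also removes the need to regularize the set. Second, the low-degree functions produced by the form span a space which is closed under multiplication by certain coordinate functions. Lubell's chain argument \cite{Lubell} turns this closure into a gain of $\sqrt n$ in a weighted dimension count.

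\section{Subgroups and Tensor Power Trick}

For $A\subset G$ write $A^2=\{a^2:a\in A\}$. If $ac=b^2$ and $a\ne c$, then $b$ differs from both $a$ and $c$. Hence $A$ is progression-free if and only if
\begin{equation}\label{free}
a,c\in A\ \text{ and }\ ac\in A^2\quad\Longrightarrow\quad a=c.
\end{equation}

\begin{lemma}\label{reduce}
If $G'$ is a subgroup of $G$, then $r_3(G)/|G|\leqslant r_3(G')/|G'|$. Moreover, $r_3(G_1\times G_2)\geqslant r_3(G_1)r_3(G_2)$ for all finite abelian groups $G_1,G_2$.
\end{lemma}

\begin{proof}
Translates of progression-free sets are progression-free, so such a set has at most $r_3(G')$ elements in each coset of $G'$. Property \eqref{free} is preserved by direct products, which gives the second claim.
\end{proof}

Decompose the Sylow $2$-subgroup of $G$ into cyclic factors and discard those of order $2$. The resulting subgroup has the same ranks $\rk_{2^j}$ as $G$ for all $j\geqslant2$. By Lemma \ref{reduce}, it suffices to prove Theorem \ref{general} for groups of the form
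\begin{equation}\label{form}
G=\prod_{i=1}^nC_{2^{m_i+1}},\qquad n\geqslant1,\quad1\leqslant m_i<k.
\end{equation}
Here $n=\rk_4(G)$, and we put $n'=\rk_8(G)$. It also suffices to prove
\begin{equation}\label{goal}
r_3(G)\ll n^{-\mu}(n'+1)^{-(1-\mu)/2}\,|G|\prod_{j\geqslant2}\rho_j^{\,\rk_{2^j}(G)},
\end{equation}
where from now on implied constants depend only on $\mu,t,k$. Indeed, apply \eqref{goal} to the product of $r$ copies of $G$, which has the same $k$. Using Lemma \ref{reduce}, taking $r$-th roots and letting $r\to\infty$, we get the bound with leading factor $1$.

\section{Two filtrations for abelian 2-groups}

Fix $G$ as in \eqref{form}. Its subgroup of squares $H\cong\prod_iC_{2^{m_i}}$ has index $2^n$, and it contains $V=\{g\in G:g^2=1\}$. Choose generators $h_1,\dots,h_n$ of the cyclic factors of $H$, and let $I=\{(i,j):1\leqslant i\leqslant n,\ 0\leqslant j<m_i\}$. Each $h\in H$ has a unique expansion
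$$h=\prod_{(i,j)\in I}h_i^{2^jx_{ij}(h)},\qquad x_{ij}(h)\in\{0,1\}.$$
We call the elements of $I$ \emph{digits}, and regard each $x_{ij}$ as a function $H\to\F$. The digit $(i,j)$ has \emph{weight} $w(i,j)=2^{j+1-m_i}$. It is a \emph{top} digit if $j=m_i-1$ and a \emph{bottom} digit if $j=0$; when $m_i=1$ it is both. The following facts are immediate.
\begin{itemize}
\item For each $j\geqslant2$ there are $\rk_{2^j}(G)$ digits of weight $2^{2-j}$. Those of weight $1$ form the set $I_1$ of top digits.
\item Digits outside $I_1$ are constant on each coset of $V$ in $H$.
\item Bottom digits are constant on each coset of $H^2$ in $H$.
\end{itemize}

We identify an element $\sum_h\varphi(h)h$ of $\F[H]$ with the function $\varphi$. Put $\tau_i=1+h_i$, so that $\tau_i^{2^j}=1+h_i^{2^j}$ and $\tau_i^{2^{m_i}}=0$. For $S\subset I$ let
$$w(S)=\sum_{\nu\in S}w(\nu),\qquad x_S=\prod_{\nu\in S}x_\nu,\qquad\tau^S=\prod_{(i,j)\in S}\tau_i^{2^j},$$
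and let $T=w(I)$. Here $x_S$ is a pointwise product and $\tau^S$ is a product in the group ring. Since $h=\prod_{(i,j)\in I}(1+x_{ij}(h)\tau_i^{2^j})$, every $\varphi\in\F[H]$ satisfies
\begin{equation}\label{expand}
\varphi=\sum_{S\subset I}\Bigl(\sum_{h\in H}\varphi(h)x_S(h)\Bigr)\tau^S.
\end{equation}
In particular, the $|H|$ elements $\tau^S$ form a basis of $\F[H]$. For real $d,s,e$ define
\begin{gather*}
X(d)=\operatorname{span}\{\tau^S:w(S)\geqslant d\},\qquad Y(s)=\operatorname{span}\{\tau^S:|S\cap I_1|\geqslant s\},\\
P(e)=\operatorname{span}\{x_S:w(S)\leqslant e\},
\end{gather*}
and
\begin{align*}
M(s)&=\#\{R\subset I_1:|R|<s\},\\
K(s,d)&=\#\{S\subset I:|S\cap I_1|\geqslant s,\ w(S)<d\}.
\end{align*}
Thus $X(d)\cap Y(s)$ has codimension $K(s,d)$ in $Y(s)$.

\begin{lemma}\label{filt}
(i) $X(d)X(d')\subset X(d+d')$. In particular, each $X(d)$ is an ideal.

(ii) $X(d)\subset P(T-d)$.

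(iii) Let $\Omega$ be a subset of a coset of $V$ in $H$. Among the functions supported on $\Omega$, those lying in $Y(s)$ form a subspace of codimension at most $M(s)$.
\end{lemma}

\begin{proof}
If $\tau^S=\prod_i\tau_i^{a_i}$ with $0\leqslant a_i<2^{m_i}$, then $w(S)=\sum_i2^{1-m_i}a_i$. So a product of two basis elements is either zero or a basis element whose weight is the sum of their weights. This proves (i).

The element $\tau^S=\prod_{(i,j)\in S}(1+h_i^{2^j})$ is the sum of all $h$ whose digits outside $S$ vanish. As a function it therefore equals $\prod_{\nu\notin S}(1+x_\nu)$, which lies in $P(T-w(S))$. This proves (ii).

On $\Omega$ the function $x_S$ is a constant multiple of $x_{S\cap I_1}$. By \eqref{expand}, a function $\varphi$ supported on $\Omega$ lies in $Y(s)$ as soon as $\sum_h\varphi(h)x_R(h)=0$ for all $R\subset I_1$ with $|R|<s$. This proves (iii).
\end{proof}

To estimate $M$ and $K$ we use the standard bound for the largest binomial probability:
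\begin{equation}\label{binom}
\max_j\binom\ell jq^j\leqslant c_q\frac{(1+q)^\ell}{\sqrt{\ell+1}}\qquad(\ell\geqslant0,\ q>0),
\end{equation}
where $c_q$ is bounded on compact subsets of $(0,\infty)$. Put
$$\xi=t^2,\qquad\zeta=\xi^{1/(1-\mu)}<\xi,\qquad\Psi=\prod_{\nu\notin I_1}\bigl(1+\zeta^{w(\nu)}\bigr).$$

\begin{lemma}\label{count}
For all real $s$ and $d$,
$$M(s)\ll\frac{(1+\xi)^n}{\sqrt n}\,\xi^{-s},\qquad K(s,d)\ll\frac{(1+\xi)^n}{\sqrt n}\cdot\frac{\Psi}{\sqrt{n'+1}}\,\xi^{-s}\zeta^{s-d}.$$
\end{lemma}

\begin{proof}
By \eqref{binom} we have $\binom nj\ll(1+\xi)^n\xi^{-j}/\sqrt n$. Summing over $j<s$ gives the first bound.

Let $Q(r)$ be the number of subsets of $I\setminus I_1$ of weight less than $r$. There are $n'$ digits of weight $1/2$. Fix a set $S_0$ of digits of weight below $1/2$. By \eqref{binom} with $q=\zeta^{1/2}$, the number of sets counted by $Q(r)$ whose digits of weight below $1/2$ form $S_0$ is
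$$\sum_{i/2<r-w(S_0)}\binom{n'}i\ll\frac{(1+\zeta^{1/2})^{n'}}{\sqrt{n'+1}}\,\zeta^{w(S_0)-r}.$$
Summing over $S_0$ gives $Q(r)\ll\Psi\zeta^{-r}/\sqrt{n'+1}$. Therefore
$$K(s,d)=\sum_{j\geqslant s}\binom njQ(d-j)\ll\frac{(1+\xi)^n}{\sqrt n}\cdot\frac{\Psi}{\sqrt{n'+1}}\,\zeta^{-d}\sum_{j\geqslant s}(\zeta/\xi)^j,$$
and the last sum is $\ll(\zeta/\xi)^s$ because $\zeta<\xi$.
\end{proof}

\section{Using the fibres of the squaring map}

We need two facts from linear algebra. The first was used for the same purpose in \cite{EG,PP}.

\begin{lemma}\label{la}
(i) A subspace of $\F^\Omega$ of dimension $D$ contains a function whose support has at least $D$ elements.

(ii) Restricting a bilinear form to a subspace of codimension $c$ lowers its rank by at most $2c$.
\end{lemma}

\begin{proof}
For (i), choose $D$ points of $\Omega$ such that restriction to them is a bijection from the subspace onto $\F^D$, and take the preimage of $(1,\dots,1)$. For (ii), note that in a suitable basis the restriction deletes $c$ rows and $c$ columns of the Gram matrix.
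\end{proof}

Fix a non-empty progression-free set $A\subset G$, and let $B=A^2\subset H$. For $b\in B$ let $A_b=\{a\in A:a^2=b\}$; this fibre lies in one coset of $V$. For a coset $u$ of $H$ in $G$, let $B_u=(A\cap u)^2$. Since $V\subset H$, the sets $B_u$ partition $B$, and $A\cap u$ is the union of the $A_b$ with $b\in B_u$. Each $B_u$ lies in one coset of $H^2$. Define subspaces of $\F^B$ by
$$U_u(e)=\{f|_B:f\in P(e),\ f=0\text{ on }B\setminus B_u\},\qquad U(e)=\bigoplus_uU_u(e),$$
and let $D_e=\dim U(e)$. Note that $D_e=0$ for $e<0$, and $D_e=|B|$ for $e\geqslant T$.

\begin{lemma}\label{key}
For every $e$ there is a set $E_e\subset B$ with $|E_e|\leqslant D_e$ such that, for every $s$,
$$\sum_{b\in B\setminus E_e}\max\{|A_b|-2M(s),\,0\}\leqslant2^{n+1}K\Bigl(s,\frac{T-e}2\Bigr).$$
\end{lemma}

\begin{proof}
By Lemma \ref{la}(i), some $\eta\in\F^B$ orthogonal to $U(e)$ has support of size at least $|B|-D_e$. Let $E_e$ be the set of zeros of $\eta$, and put $d=(T-e)/2$.

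Fix a coset $u=gH$. For $\varphi,\psi:A\cap u\to\F$ define
$$\widetilde\varphi=\sum_{a\in A\cap u}\varphi(a)\,g^{-1}a\in\F[H],\qquad\beta(\varphi,\psi)=\sum_{a\in A\cap u}\eta(a^2)\varphi(a)\psi(a).$$
Suppose that $\widetilde\varphi,\widetilde\psi\in X(d)$. By Lemma \ref{filt}(i) and (ii), the element
$$f=g^2\widetilde\varphi\widetilde\psi=\sum_{a,c\in A\cap u}\varphi(a)\psi(c)\,ac$$
lies in $X(2d)\subset P(e)$. By \eqref{free}, for $b\in B$ we have $f(b)=\sum_{a\in A_b\cap u}\varphi(a)\psi(a)$. Hence $f|_B\in U_u(e)$, and
\begin{equation}\label{vanish}
\beta(\varphi,\psi)=\sum_{b\in B}\eta(b)f(b)=0.
\end{equation}

For $b\in B_u\setminus E_e$, let $W_b$ be the space of functions $\varphi$ supported on $A_b$ with $\widetilde\varphi\in Y(s)$. By Lemma \ref{filt}(iii), it has codimension at most $M(s)$ in $\F^{A_b}$. On $\F^{A_b}$ the form $\beta$ is the standard non-degenerate one, so by Lemma \ref{la}(ii) its rank on $W_b$ is at least $\max\{|A_b|-2M(s),0\}$. The spaces $W_b$ are mutually orthogonal for $\beta$, so these ranks add up on $W=\bigoplus_{b\in B_u\setminus E_e}W_b$.

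On the other hand, every $\varphi\in W$ has $\widetilde\varphi\in Y(s)$. Thus the condition $\widetilde\varphi\in X(d)$ defines a subspace of $W$ of codimension at most $K(s,d)$. By \eqref{vanish}, $\beta$ vanishes on this subspace, so its rank on $W$ is at most $2K(s,d)$. Comparing the two estimates and summing over the $2^n$ cosets $u$ proves the lemma.
\end{proof}

\begin{proposition}\label{sum}
For any real numbers $s_e$,
$$|A|\leqslant\sum_{e}\left(2M(s_e)D_e+2^{n+1}K\Bigl(s_e,\frac{T-e+1}2\Bigr)\right),$$
where the sum is over the integers $0\leqslant e\leqslant\lceil T\rceil$ with $D_e>0$.
\end{proposition}

\begin{proof}
We have $E_{-1}=\emptyset$, and we may take $E_{\lceil T\rceil}=B$. Let $B^{(e)}$ consist of those $b\in B$ for which $e$ is the least non-negative integer with $b\in E_e$. These sets partition $B$. Moreover, $|B^{(e)}|\leqslant D_e$ and $B^{(e)}\cap E_{e-1}=\emptyset$. Applying Lemma \ref{key} with $e-1$ and $s_e$, we get
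$$\sum_{b\in B^{(e)}}|A_b|\leqslant2M(s_e)|B^{(e)}|+2^{n+1}K\Bigl(s_e,\frac{T-e+1}2\Bigr).$$
Now sum over those $e$ for which $B^{(e)}$ is non-empty.
\end{proof}

\section{An LYM-type inequality for standard monomials}

For $0<z<1$ let $\Phi(z)=\prod_{\nu\in I}(1+z^{w(\nu)})$. The trivial bound $D_e\leqslant\dim P(e)$ gives $\sum_{e\geqslant0}D_ez^e\leqslant\Phi(z)/(1-z)$. The goal of this section is to improve this by a factor of order $\sqrt n$. All sums over $e$ run over integers.

\begin{lemma}\label{lym}
We have
$$\sum_{e\geqslant0}D_ez^e\leqslant c\,\frac{\Phi(z)}{\sqrt n},$$
where $c$ depends only on $k$ and $z$, and is bounded for $z$ in any compact subset of $(0,1)$.
\end{lemma}

\begin{proof}
Order the subsets of $I$ by weight, breaking ties by the lexicographic order of their indicator vectors. Call this order $\prec$. It has the property that
\begin{equation}\label{order}
S'\prec S\ \text{ and }\ R\cap S=\emptyset\quad\Longrightarrow\quad S'\cup R\prec S\cup R.
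\end{equation}
Indeed, $w(S'\cup R)\leqslant w(S\cup R)$. If equality holds, then $w(S')=w(S)$ and $R\cap S'=\emptyset$, and adding $R$ does not affect the lexicographic comparison.

Call $S$ \emph{standard} if $x_S|_B$ is not in the span of the $x_{S'}|_B$ with $S'\prec S$. The monomials indexed by standard sets form a basis of $\F^B$, and each $x_S|_B$ is a combination of standard monomials $x_{S'}$ with $S'\preceq S$. By \eqref{order}, subsets of standard sets are standard. The \emph{leading set} of a non-zero $f\in\F^B$ is the largest standard set occurring in its expansion. The non-zero elements of $U(e)$ have exactly $D_e$ different leading sets, each of weight at most $e$.

Some value $m$ is taken by $\ell\geqslant n/k$ of the numbers $m_i$. Let $J$ be the set of bottom digits of these $\ell$ coordinates. All of them have weight $\omega=2^{1-m}$, and $2^{2-k}\leqslant\omega\leqslant1$. For a standard set $S$ define its \emph{height} by
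$$\operatorname{ht}(S)=\max\{w(S\cup R):R\subset J,\ S\cup R\text{ is standard}\}.$$

We claim that the leading set $S$ of any non-zero $f\in U(e)$ has height at most $e$. Let $R\subset J\setminus S$ be such that $S\cup R$ is standard. By \eqref{order}, $S\cup R$ is the leading set of the pointwise product $x_Rf$. But $x_R$ is constant on each $B_u$, so multiplication by $x_R$ maps each $U_u(e)$ into itself. Hence $x_Rf\in U(e)$, and so $w(S\cup R)\leqslant e$. This proves the claim.

It follows that $D_e$ is at most the number of standard sets of height at most $e$. Therefore
\begin{equation}\label{heights}
\sum_{e\geqslant0}D_ez^e\leqslant\frac1{1-z}\sum_{S\text{ standard}}z^{\operatorname{ht}(S)}.
\end{equation}

Fix a standard set $S_0\subset I\setminus J$, and let $\mathcal F=\{R\subset J:S_0\cup R\text{ is standard}\}$. This family is non-empty and closed under taking subsets. Choose a maximal chain $\emptyset=R_0\subset R_1\subset\dots\subset R_\ell=J$ uniformly at random, and let $L$ be the largest index with $R_L\in\mathcal F$. Each $R_j$ is uniformly distributed among the $j$-element subsets of $J$. Also, $\operatorname{ht}(S_0\cup R_j)\geqslant w(S_0)+\omega L$ for $j\leqslant L$. Hence
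\begin{align*}
\sum_{R\in\mathcal F}z^{\operatorname{ht}(S_0\cup R)}
&=\mathbb E\sum_{j=0}^L\binom\ell jz^{\operatorname{ht}(S_0\cup R_j)}
\leqslant z^{w(S_0)}\,\mathbb E\sum_{j=0}^L\binom\ell jz^{\omega j}\cdot z^{\omega(L-j)}\\
&\leqslant\frac{z^{w(S_0)}}{1-z^\omega}\max_j\binom\ell jz^{\omega j}
\leqslant\frac{c_{z^\omega}}{1-z^\omega}\cdot\frac{z^{w(S_0)}(1+z^\omega)^\ell}{\sqrt{\ell+1}},
\end{align*}
where the last step is \eqref{binom}. The sum of $z^{w(S_0)}(1+z^\omega)^\ell$ over all $S_0\subset I\setminus J$ equals $\Phi(z)$. Since $\ell\geqslant n/k$, the lemma follows from \eqref{heights}.
\end{proof}

We will use the lemma in the following form.

\begin{corollary}\label{power}
For $z=t^{1/\mu}$ we have $\sum_{e\geqslant0}(D_ez^e)^\mu\ll\Phi(z)^\mu\,n^{1/2-\mu}$.
\end{corollary}

\begin{proof}
Let $F(y)=\log\Phi(z\exp y)$ and $e_0=F'(0)$. We have $F''\leqslant\frac14\sum_{\nu\in I}w(\nu)^2\leqslant n/3$. With $\delta=\log(1/z)/(2\sqrt n)$, Taylor's formula gives
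$$\Phi(z\exp(\pm\delta))\ll\Phi(z)\exp(\pm\delta e_0).$$
Both points $z\exp(\pm\delta)$ lie in $[z^{3/2},z^{1/2}]$. Apply Lemma \ref{lym} at each of them, multiply by $\exp(\mp\delta e_0)$, and add. This gives
$$\sum_{e\geqslant0}D_ez^e\exp(\delta|e-e_0|)\ll\frac{\Phi(z)}{\sqrt n}.$$
By H\"older's inequality,
$$\sum_{e\geqslant0}(D_ez^e)^\mu\ll\Bigl(\frac{\Phi(z)}{\sqrt n}\Bigr)^\mu\Bigl(\sum_{e\geqslant0}\exp\Bigl(-\frac{\mu\delta}{1-\mu}|e-e_0|\Bigr)\Bigr)^{1-\mu},$$
and the last sum is $\ll\sqrt n$.
\end{proof}

\section{Improved bounds for progression-free sets in $C_8^n$}

We first prove the general bound and then specialize it.

\begin{proof}[Proof of Theorem \ref{general}]
By Section 2, it remains to prove \eqref{goal}. Put $z=t^{1/\mu}$ and $\Gamma=2^n\Psi/\sqrt{n'+1}$. Consider the term of Proposition \ref{sum} indexed by $e$, and write $d=(T-e+1)/2$ and $s=s_e$. By Lemma \ref{count}, this term is
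$$\ll\frac{(1+\xi)^n}{\sqrt n}\,\xi^{-s}\bigl(D_e+\Gamma\zeta^{s-d}\bigr).$$
Since $D_e>0$, we can choose the real number $s$ so that $\Gamma\zeta^{s-d}=D_e$. As $\xi=\zeta^{1-\mu}$, this choice gives
$$\xi^{-s}=\xi^{-d}(\Gamma/D_e)^{1-\mu},\qquad\text{where}\quad\xi^{-d}=t^{-T-1}z^{\mu e}.$$
Summing over $e$ and applying Corollary \ref{power}, we obtain
\begin{align*}
|A|&\ll\frac{(1+\xi)^n}{\sqrt n}\,\Gamma^{1-\mu}\,t^{-T}\sum_{e\geqslant0}(D_ez^e)^\mu\\
&\ll n^{-\mu}(n'+1)^{-(1-\mu)/2}\cdot2^{(1-\mu)n}(1+t^2)^n\,t^{-T}\,\Psi^{1-\mu}\,\Phi(z)^\mu.
\end{align*}
The expression after the dot is a product over digits. A top digit contributes
$$2^{1-\mu}t^{-1}(1+t^2)\bigl(1+t^{\frac1\mu}\bigr)^\mu=4\rho_2,$$
and a digit of weight $w=2^{2-j}$ with $j\geqslant3$ contributes
$$t^{-w}\bigl(1+t^{\frac{2w}{1-\mu}}\bigr)^{1-\mu}\bigl(1+t^{\frac w\mu}\bigr)^\mu=2\rho_j.$$
There are $\rk_{2^j}(G)$ digits of weight $2^{2-j}$, and $|G|=4^{|I_1|}2^{|I\setminus I_1|}$. This proves \eqref{goal}.
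\end{proof}

\parag{Choosing the parameters.}For $\mu=0.53$ and $t=0.692$, direct evaluation gives
\begin{equation}\label{numbers}
\rho_2\approx0.91719,\qquad\rho_3\approx0.95225,\qquad\rho_4\approx0.96554,\qquad8\rho_2\rho_3<6.988.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $\rk_4(G)\geqslant1$. The subgroup $\{g\in G:g^{16}=1\}$ has the same ranks $\rk_4,\rk_8,\rk_{16}$ as $G$, and its ranks $\rk_{2^j}$ vanish for $j\geqslant5$. Apply Theorem \ref{general} to it with the values \eqref{numbers}, and use Lemma \ref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that the minimum of $\Lambda$ is attained, at a point with $\mu\geqslant1/2$. Let $\mathcal H(q)=\log(1+q)-\frac{q\log q}{1+q}$. This function increases on $(0,1]$, and $\mathcal H(1)=\log2$. For $0<\mu,t<1$ we have
$$\frac{\partial}{\partial\mu}\log\Lambda=\Bigl(\mathcal H\bigl(t^{\frac1{2\mu}}\bigr)-\log2\Bigr)+\Bigl(\mathcal H\bigl(t^{\frac1\mu}\bigr)-\mathcal H\bigl(t^{\frac1{1-\mu}}\bigr)\Bigr),$$
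which is negative when $\mu\leqslant1/2$. So only $\mu\geqslant1/2$ needs to be considered.

The function $\Lambda$ extends continuously to $[1/2,1]\times(0,1]$, and $\Lambda\geqslant t^{-3/2}$ there. Hence the extension has a minimum, which is below $6.988$ by \eqref{numbers}. The minimum is not on the edge $t=1$, where $\Lambda=8$. Nor is it on the edge $\mu=1$, where with $q=t^{1/2}$ we have
$$\Lambda=q^{-3}(1+q+\dots+q^7)>q^{-3}+q^{-2}+\dots+q^3\geqslant7.$$
Thus $\lambda=\Lambda(\mu_0,t_0)<6.988$ for some $1/2\leqslant\mu_0<1$ and $0<t_0<1$.

For $G=C_8^n$ we have $\rk_4(G)=\rk_8(G)=n$, and the higher ranks vanish. Theorem \ref{general} with these parameters gives
$$r_3(C_8^n)\leqslant\min\bigl\{1,\ Cn^{-(1+\mu_0)/2}\bigr\}\,\lambda^n.$$
Since $(1+\mu_0)/2\geqslant3/4$, the proof is complete.
\end{proof}

\section{Concluding Remarks}

The results above do not determine the growth rate of $r_3(C_8^n)$. A Behrend-type construction \cite{PP,EP} gives $r_3(C_8^n)\gg5^n/\sqrt n$, so a wide gap remains, and we do not claim that $\lambda$ is the true base. We have not been able to lower the base below $\lambda$. For $C_4^n$, our method does not improve the base $\kappa_4$: as $\mu\to1$, the quantity $4\rho_2$ tends to $t^{-1}(1+t)(1+t^2)$, whose minimum is $\kappa_4$.

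Numerically $\mu_0\approx0.53$, so the power of $n$ which the proof saves for $C_8^n$ is about $0.765$. Each single term of Proposition \ref{sum} can be made $\ll\lambda^n/n$, by Lemma \ref{lym} and the computation in Section 6. The remaining factor $n^{(1-\mu_0)/2}$ is lost in H\"older's inequality, because about $\sqrt n$ values of $e$ might contribute equally. We leave open whether $r_3(C_8^n)\ll\lambda^n/n$.

\end{document}
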